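\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frE}{\mathfrak{E}}
\newcommand{\ori}{\mathfrak{o}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\QDM}{QDM}
\DeclareMathOperator{\vir}{vir}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\e}{e}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
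\newtheorem{recall}[thm]{Recall}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title[Quantum Kn\"orrer periodicity]{Quantum Kn\"orrer periodicity as an isomorphism of quantum $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 53D45, 32S30}
\keywords{quantum cohomology, quantum Serre duality, vanishing cycles, Kn\"orrer periodicity}

\begin{abstract}
Let $W$ be a regular function with smooth critical scheme $Z$ on a smooth quasi-projective variety whose genus-zero evaluation maps are proper. We prove that the quantum $D$-module on the vanishing cohomology of $W$ is a pull-back of the quantum $D$-module of $Z$, twisted by the first two Stiefel--Whitney classes of the Hessian. No group action and no compactness of $Z$ are assumed. This confirms an expectation of Iritani, Mann and Mignon.

For the dual of a convex vector bundle, the result extends their quantum Serre theorem from the ambient part to the whole cohomology of the zero locus of a section. It also makes the Gysin sequence an exact sequence of quantum $D$-modules.
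\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum $D$-module $\QDM(Y)$ of a smooth variety $Y$ is a flat connection on the trivial bundle with fibre $H^*(Y)$, built from genus-zero Gromov--Witten invariants. Its definition does not require $Y$ to be compact. It is enough that $Y$ be quasi-projective and that the evaluation maps $\Mbar_{0,n}(Y,d)\to Y$ be proper. We call such a smooth variety \emph{admissible}. Smooth varieties projective over an affine variety are admissible. So is the total space $E^\vee$ of the dual of a convex vector bundle $E$ on a smooth projective variety $X$ \cite[Lemma 3.8]{IMM}.

Let $\iota\colon Z\hookrightarrow X$ be the zero locus of a transverse section $g$ of $E$. Iritani, Mann and Mignon \cite{IMM} recast the quantum Serre theorem of Coates--Givental \cite{CG} as a duality between $\QDM(E^\vee)$ and the Euler-twisted quantum $D$-module of $X$. They deduced that, after an explicit change of variables $h\circ\overline f$, the ambient part of $\QDM(Z)$ embeds into $\QDM(E^\vee)$, provided the Poincar\'e pairing on the ambient part is non-degenerate.

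Now $Z$ is the critical locus of the function $\langle\,\cdot\,,g\rangle$ on $E^\vee$. By analogy with Kn\"orrer periodicity, it was suggested in \cite[\S1]{IMM} that this embedding is one instance of a relation between the quantum cohomology of any space with a function and that of its critical locus. We prove such a relation whenever the critical scheme is smooth, which is the case in which it has a quantum cohomology.

Let $W$ be a regular function on an admissible variety $Y$. It is constant on compact connected curves, so stable maps act on its vanishing cohomology at the value $0$. This gives a quantum $D$-module $\QDM(Y,W)$. Let $Z$ be the part of the critical scheme lying over $0$. If $Z$ is smooth, the Hessian is a non-degenerate quadratic form on the normal bundle $N$, so $N$ is the complexification of a real bundle $N_+$. We write $\QDM(Z,N)$ for the quantum $D$-module of $Z$ with coefficients in the local system given by $w_1(N_+)$, in which curves of class $d$ are counted with the sign $(-1)^{w_2(N_+)\cdot d}$.

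\begin{thm}[see Theorem \ref{thm:main} for the precise statement]\label{thm:intro}
Let $Y$ be admissible and suppose that $Z$ is smooth. There is a formal map $f\colon H^{\ev}(Y)\to H^{\ev}(Z)$, deforming the restriction map, such that the Thom isomorphism is an isomorphism of quantum $D$-modules
\[
f^*\QDM(Z,N)\xrightarrow{\ \cong\ }\QDM(Y,W).
\]
\end{thm}

Here $Y$ need not be a vector bundle or carry any $\cc^\times$-action, $Z$ need not be compact, and all of the cohomology of $Z$ takes part. Specializing $(Y,W)$ gives the following.

\begin{cor}[Corollary \ref{cor:exact}, Theorem \ref{thm:serre}]\label{cor:intro}
\leavevmode
\begin{enumerate}
\item Let $E$ be convex and let $Z$ be the zero locus of a transverse section $g$. With no condition on the ambient part, we have on all of $H^*(Z)$
\[
(\iota^*)^*\QDM(Z)\cong (h\circ\overline f)^*\QDM(E^\vee,\langle\,\cdot\,,g\rangle).
\]
The Gysin sequence of $Z\subset X$ is an exact sequence of quantum $D$-modules, and it extends the embedding of \cite{IMM}.
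\item Let $W$ be proper, with smooth critical scheme $Z$ lying over $0$ and with general fibre $F$. There is a long exact sequence of quantum $D$-modules over the parameter space of $Y$:
\[
\cdots\to f^*\QDM(Z,N)\to\QDM(Y)\to\QDM(F)\to f^*\QDM(Z,N)\to\cdots.
\]
\end{enumerate}
\end{cor}

Part (2) applies, for example, to a degeneration of $F$ into two smooth components meeting transversally along $Z$.

Theorem \ref{thm:intro} is proved in \S\ref{sec:proof}. We degenerate $(Y,W)$ to a pencil of quadric bundles over $Z$, after which the rest of $Y$ enters only through relative insertions. This local model has enough parameters for the unit to be a cyclic vector, and flatness then forces the relative insertions to be absorbed by a change of variables. Without relative insertions, the virtual class of the local model reduces to that of $Z$ up to a universal sign. The corollary is proved in \S\ref{sec:serre}, and \S\ref{sec:examples} checks the signs in two examples. We do not treat orbifolds, or fibres containing singular points of the critical scheme.

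The closest earlier results are refinements of \cite{IMM}. Shoemaker \cite{Sh} identified the ambient quantum $D$-module of $Z$ with the narrow quantum $D$-module of $E^\vee$, allowing orbifolds. Heath--Shoemaker \cite{HS} weakened convexity for GIT quotients. Both papers concern vector bundles and ambient classes, and both keep the non-degeneracy hypothesis. Quantum multiplication on vanishing cohomology was studied for quiver varieties by Cao--Okounkov--Zhou--Zhou \cite{COZZ}, and we claim no novelty for its definition. The $p$-fields of Chang--Li \cite{CL} recover invariants of a zero locus from a different moduli problem, which uses the scaling of the fibres of $E^\vee$. Theorem \ref{thm:intro} has analogues in Floer theory \cite{Pe}, \cite[\S7]{AAK} and for matrix factorizations \cite{Te}. In the proof, \S\ref{subsec:zero} follows the method of \cite{Be2,Ma2}, and the last step is the unfolding argument of Hertling--Manin \cite{HM}.

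\begin{notn}
Varieties are complex and may be disconnected. Cohomology has complex coefficients, and odd classes and coordinates obey the sign rule.
\begin{center}
\begin{tabular}{ll}
$Y$, $W$ & an admissible variety and a regular function on it; $Y_0=W^{-1}(0)$.\\
$\iota\colon Z\to Y$ & the union of the components of the critical scheme lying over $0$.\\
$N$, $c$, $q$ & the normal bundle of $Z$, its rank, and the quadratic part of $W$ on it.\\
$\omega$ & the class of an ample line bundle on $Y$.\\
$Q^d$ & the Novikov monomial of an effective class $d\in H_2(Y,\zz)$.\\
$\tau=\sum t^iT_i$ & a point of $H^{\ev}(Y)$ in a homogeneous basis; $\partial_i=\partial/\partial t^i$.
\end{tabular}
\end{center}
The rank $c$ may vary from one component to another. A curve in a variety mapping to $Y$ is always weighted by the Novikov monomial of its image in $Y$.
\end{notn}

\section{Quantum $D$-modules of vanishing cycles}

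In this section we define the two quantum $D$-modules and state their comparison in Theorem \ref{thm:main}. We will often use that a smooth variety projective over $Y\times\cc^k$ is admissible. Indeed, its stable maps of a given degree which meet a compact set all lie in a compact set.

\subsection{Vanishing cohomology and correspondences}
For a regular function $W$ on a smooth variety or Deligne--Mumford stack $Y$, put
\[
H(Y,W)=\varinjlim_{U}H^*\bigl(U,\,U\cap\{\re W<0\}\bigr),
\]
where $U$ runs over the open neighbourhoods of $Y_0$ in the classical topology. This is the hypercohomology of the vanishing cycle complex $(R\Gamma_{\{\re W\ge0\}}\cc)|_{Y_0}$ \cite[Exercise VIII.13]{KS}. It depends only on a neighbourhood of the critical points in $Y_0$, and it is zero if there are none.

A \emph{correspondence} from $(Y_1,W_1)$ to $(Y_2,W_2)$ consists of a separated Deligne--Mumford stack $M$ of finite type, maps $p_i\colon M\to Y_i$ with $p_2$ proper and $W_1p_1=W_2p_2$, and a Borel--Moore class $\gamma$ on $M$. It induces
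\[
\gamma_*\colon H(Y_1,W_1)\to H(Y_2,W_2),\qquad \varphi\mapsto p_{2*}(p_1^*\varphi\cap\gamma).
\]
If $\varphi$ is defined on $U_1$, then $\gamma_*\varphi$ is defined on $U_2=Y_2\setminus p_2(M\setminus p_1^{-1}U_1)$. It is a Borel--Moore class on $U_2\cap\{\re W_2\ge0\}$, which we regard as a relative cohomology class by Poincar\'e duality.

The operator $\gamma_*$ does not change when $\gamma$ is pushed forward along a map of correspondences. By base change and the projection formula (associativity of convolution, \cite[\S2.7]{ChG}), we have
\begin{equation}\label{eq:compose}
\gamma'_*\circ\gamma_*=\bigl(\Delta^!(\gamma'\times\gamma)\bigr)_*,
\end{equation}
where $\Delta$ is the diagonal of the middle space.

\subsection{Smooth critical loci}\label{subsec:thom}
From now on $Z$ is smooth as a scheme. Its tangent space is the kernel of the Hessian, so $q$ is non-degenerate. Choose a real form $N_+\subset N$ on which $q$ is positive definite; it is unique up to homotopy. Put $N_-=\sqrt{-1}N_+$ and $w=w_2(N_+)$, and let $\ori$ be the orientation local system of $N_-\cong N_+$.

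Identify a small neighbourhood $U$ of $Z$ in $Y$ with a disc bundle in $N$, and let $\Lambda_\pm=U\cap N_\pm$. We take $U$ so small that $\pm\re W>0$ on $\Lambda_\pm\setminus Z$. Let $\theta_\pm\in H^c_{\Lambda_\pm}(U,\ori)$ be the Thom classes, with $\theta_-$ normalized so that $\theta_-\cup\theta_+$ is the Thom class of the complex submanifold $Z$. The map
\[
\Theta\colon H^*(Z,\ori)\to H(Y,W),\qquad\alpha\mapsto\theta_+\cup\alpha,
\]
is an isomorphism of degree $c$. On stalks, this is the computation of the vanishing cycle of a non-degenerate quadratic form.

\begin{lem}\label{lem:link}
Let $(M,p_1,p_2,\gamma)$ be a correspondence from $(Y,W)$ to itself. The class
\[
\ell=p_2^*\theta_-\cup p_1^*\theta_+
\]
is supported on $p_1^{-1}Z\cap p_2^{-1}Z$. For $\alpha\in H^*(Z,\ori)$ and compactly supported $\eta\in H^*_{\mathrm{cpt}}(Z,\ori)$,
\begin{equation}\label{eq:link}
\int_Z\eta\cup\Theta^{-1}\gamma_*\Theta(\alpha)=\int_\gamma p_2^*\eta\cup\ell\cup p_1^*\alpha .
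\end{equation}
\end{lem}
\begin{proof}
On $p_1^{-1}\Lambda_+\cap p_2^{-1}\Lambda_-$ the function $\re Wp_1=\re Wp_2$ is both $\ge0$ and $\le0$. This gives the support, and shows that the integrand on the right of \eqref{eq:link} has compact support. Since $\Lambda_-\cap\{\re W\ge0\}=Z$, the functional $\varphi\mapsto\int_U\eta\cup\theta_-\cup\varphi$ is well defined on $H(Y,W)$. It equals $\int_Z\eta\cup\Theta^{-1}\varphi$. Apply it to $\gamma_*\Theta(\alpha)$ and use the projection formula.
\end{proof}

\subsection{Quantum $D$-modules}
We regard moduli spaces of stable maps as correspondences by $p_1=\ev_1$ and $p_2=\ev_2$. The \emph{two-point operator}
\begin{equation}\label{eq:K}
K_Y(\tau)=\sum_{(d,n)\ne(0,0)}\frac{Q^d}{n!}\Bigl(\prod_{j=3}^{n+2}\ev_j^*\tau\cap[\Mbar_{0,n+2}(Y,d)]^{\vir}\Bigr)_*
\end{equation}
acts on $H^*(Y)$ and on $H(Y,W)$, with coefficients in $\cc[\![Q,\tau]\!]$. On $H^*(Y)$, the derivative $\partial_iK_Y$ is the quantum product $T_i\bullet_\tau$. We use the same notation on $H(Y,W)$.

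\begin{defi}
The quantum $D$-module $\QDM(Y,W)$ is $H(Y,W)\otimes\cc[z][\![Q,\tau]\!]$ with the connection
\[
\nabla_i=\partial_i+\frac1z(T_i\bullet_\tau),\qquad
\nabla_{z\partial_z}=z\partial_z-\frac1z(\frE\bullet_\tau)+\frac{\deg}2,
\]
where $\frE=c_1(Y)+\sum_i(1-\frac12\deg T_i)t^iT_i$. The same formulae on $H^*(Y)$ define $\QDM(Y)$.
\end{defi}

The coefficient of $Q^dt^{i_1}\cdots t^{i_n}$ in $K_Y$ raises $\frac{\deg}2$ by $1-c_1(Y)\cdot d-\sum_j(1-\frac12\deg T_{i_j})$. With the divisor equation, this gives
\begin{equation}\label{eq:euler}
\frE\bullet_\tau=K_Y(\tau)-\Bigl[\frac{\deg}2,K_Y(\tau)\Bigr]+c_1(Y)\cup .
\end{equation}

\begin{defi}
For $\sigma\in H^*(Z)$, let $K_{Z,N}(\sigma)$ be the operator on $H^*(Z,\ori)$ given by \eqref{eq:K} for $Z$, with a class $d\in H_2(Z,\zz)$ weighted by $(-1)^{w\cdot d}Q^{\iota_*d}$. Here $\ev_1^*\ori$ and $\ev_2^*\ori$ are identified by transport along the curve, which is simply connected. The formulae above, with $\sigma$ even, define $\QDM(Z,N)$.
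\end{defi}

If $\ori$ is trivial, the string equation gives
\begin{equation}\label{eq:string}
K_{Z,N}(\sigma)\,1=\sigma .
\end{equation}

\subsection{Kn\"orrer periodicity in terms of quantum $D$-modules}

\begin{thm}\label{thm:main}
Let $Y$ be admissible and let $Z$ be smooth. There is $f(\tau)\in H^{\ev}(Z)\otimes\cc[\![Q,\tau]\!]$ with $f(\tau)|_{Q=0}=\iota^*\tau$ such that the following hold.
\begin{enumerate}
\item $K_Y(\tau)\circ\Theta=\Theta\circ K_{Z,N}(f(\tau))$.
\item The isomorphism $\Theta\colon f^*\QDM(Z,N)\to\QDM(Y,W)$ satisfies
\[
\nabla_i\circ\Theta=\Theta\circ(f^*\nabla)_i,\qquad
\nabla_{z\partial_z}\circ\Theta=\Theta\circ\bigl((f^*\nabla)_{z\partial_z}+\tfrac c2\bigr).
\]
\end{enumerate}
\end{thm}

The proof occupies \S\ref{sec:proof}.

\begin{rem}
If $\ori$ is trivial, then (1) and \eqref{eq:string} give $f(\tau)=\Theta^{-1}K_Y(\tau)\Theta(1)$. Thus $f$ is a generating function of the invariants \eqref{eq:link}. These count curves which meet $Z$ but need not lie in it.
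\end{rem}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section we compare both sides of Theorem \ref{thm:main} with a local model. We identify vanishing cohomology with $H^*(Z,\ori)$ by $\Theta$.

We may assume $c\ge3$. Indeed, replacing $(Y,W)$ by $(Y\times\cc^4,W+y_1^2+\dots+y_4^2)$ multiplies each moduli space by $\cc^4$. It changes neither $\ori$, nor $w$, nor the integrals \eqref{eq:link}.

\subsection{Two results on virtual classes}

\begin{recall}[degeneration formula \cite{Li,AF}, {\cite[\S1.3]{KLR}}]\label{rec:deg}
Let $\cY$ be smooth and quasi-projective. Let $t\colon\cY\to\cc$ be smooth over $\cc^\times$, with reduced central fibre $\cY_0=V_1\cup_DV_2$, where $V_1$ and $V_2$ are smooth and meet transversally in $D$. Fix a degree and a number of markings. There is a Deligne--Mumford stack $\cM$ with a virtual class, proper over the stack of genus-zero stable maps to fibres of $t$. The Gysin restriction of $[\cM]^{\vir}$ to $t=1$ is the usual virtual class for that fibre. Its restriction to $t=0$ has the same push-forward to the stack of stable maps to $\cY_0$ as
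\begin{equation}\label{eq:deg}
\sum_\Gamma\frac{\prod_ea_e}{|\Aut\Gamma|}\,\Delta^!\prod_v[M_v]^{\vir}.
\end{equation}
Here $\Gamma$ runs over bipartite trees with numbered legs. Each vertex $v$ carries a curve class in $V_1$ or $V_2$, and each edge $e$ an integer $a_e>0$. The stack $M_v$ parametrizes stable maps relative to $D$ with contact orders $a_e$. The map $\Delta$ is the product of one diagonal of $D$ for each edge.

The references take $t$ projective in order to integrate. The identity of cycles comes from comparing obstruction theories over stacks of curves and of expansions (or log structures). That comparison does not use properness of the target, and it applies unchanged to quasi-projective $\cY$. All our integrands will have compact support.
\end{recall}

\begin{recall}[Abramovich--Cadman--Wise {\cite[\S2.2]{ACW}}]\label{rec:acw}
Let $D$ be a smooth divisor in a smooth projective variety $V$, and let $V_\nu$ be the $\nu$-th root stack along $D$. Fix a class $\beta$, some ordinary markings, and contact orders $a_k>0$ with $\sum a_k=D\cdot\beta$. Consider genus-zero stable maps relative to $D$ with these data, and twisted stable maps to $V_\nu$ with ages $a_k/\nu$. If $\nu$ is sufficiently large and divisible, their virtual classes are push-forwards of one class on a third stack, compatibly with evaluation maps and with the underlying stable maps to $V$.

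The same holds for quasi-projective $V$: compactify $(V,D)$ to a smooth pair and restrict to the open substack of maps into $V$.
\end{recall}

\subsection{The local model}
Put
\[
P=\{([v:u],s)\in\pp(N\oplus\cO)\times\cc:\ q(v)=su^2\},\qquad D=\{u=0\}=D_0\times\cc,
\]
where $D_0\subset\pp(N)$ is the quadric bundle $q=0$. Both $P$ and $D$ are smooth and admissible, and $\cO(D)=\cO(1)$ is ample over $Z\times\cc$. We have $(P\setminus D,s)=(N,q)$, and $s|_D$ is a submersion. Hence
\begin{equation}\label{eq:vanish}
H(P,s)=H^*(Z,\ori),\qquad H(D,s)=0 .
\end{equation}

Let $R\subset\Bl_ZY$ be the proper transform of $Y_0$. It is smooth and meets the exceptional divisor transversally in $D_0$. Fix an integer $\kappa>0$ such that $\kappa\omega+D$ is ample on $P$ and $\kappa\omega-D_0$ is ample on $R$.

For $\mathbf a=(a_1,\dots,a_m)$, let $M_{n,\mathbf a,d}$ be the stack of genus-zero stable maps to $P$ relative to $D$ with $n+2$ ordinary markings, $m$ contact markings of orders $a_k$, and image class $d$ in $Y$. Only finitely many classes in $P$ occur, since their degree against $\kappa\omega+D$ is fixed. For formal variables $\sigma\in H^*(Z)$ and $b=(b_1,b_2,\dots)$ with $b_a\in H^{\ev}(D)$, define an operator on $H(P,s)$ by
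\[
K_P(\sigma,b)=\sum_{(d,n,m)\ne(0,0,0)}\ \sum_{\mathbf a}\frac{Q^d}{n!\,m!}
\Bigl(\prod_{j=3}^{n+2}\ev_j^*\sigma\prod_{k=1}^m\ev_{D,k}^*b_{a_k}\cap[M_{n,\mathbf a,d}]^{\vir}\Bigr)_* .
\]
It is important that $\sigma$ ranges over all of $H^*(Z)$, including classes which do not extend to $Y$.

\subsection{Degeneration to the local model}

\begin{prop}\label{prop:deg}
There are $b_a(\tau)\in H^{\ev}(D)\otimes\cc[\![Q,\tau]\!]$, involving only monomials $Q^d$ with $\kappa\,\omega\cdot d\ge a$, such that $K_Y(\tau)=K_P(\iota^*\tau,b(\tau))$ on $H^*(Z,\ori)$.
\end{prop}
\begin{proof}
\emph{The family.} Blow up $Z\times\{0\}$ in $Y\times\cc_t$. Let $e$ be the equation of the exceptional divisor $\pp(N\oplus\cO)$, and $u$ that of the other component $\Bl_ZY$ of the central fibre. Then $t=ue$ and $W=e^2\widetilde W$, where $\widetilde W$ and $u^2$ are sections of the same line bundle. Set
\[
\cY=\{\widetilde W=su^2\}\subset\Bl_{Z\times\{0\}}(Y\times\cc_t)\times\cc_s .
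\]
The open set $\cY^\circ=\{u\ne0\}$ is the deformation of $Y$ to the normal bundle $N$, with the function $s=W/t^2$. Along $u=0$ we have $d(\widetilde W-su^2)=d\widetilde W$. This is independent of $du$, and of $du$ and $de$ where $e=0$, because $R$ is smooth and transverse to the exceptional divisor. So $\cY$ is as in Recall \ref{rec:deg}, with
\[
(\cY_1,s)=(Y,W),\qquad \cY_0=P\cup_D(R\times\cc).
\]
It is projective over $Y\times\cc^2$, so the evaluation maps of $\cM$ are proper. We take the part of $\cM$ with image class $d$ in $Y$ and $n+2$ markings.

The critical scheme of $s$ on $\cY^\circ$ is $Z\times\cc_t$, with quadratic normal bundle pulled back from $(N,q)$. Carry out \S\ref{subsec:thom} for it, using a tubular neighbourhood compatible with $t$. Pull back $\tau$ along $\cY\to Y$. By Lemma \ref{lem:link}, the class
\[
\Bigl(\ev_2^*\eta\cup\ell\cup\ev_1^*\alpha\cup\prod_{j\ge3}\ev_j^*\tau\Bigr)\cap[\cM]^{\vir}
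\]
has support proper over $\cc_t$. Its restrictions to $t=1$ and $t=0$ therefore have the same degree. At $t=1$ we obtain a matrix coefficient of a term of $K_Y(\tau)$. At $t=0$ we use \eqref{eq:deg}.

\emph{The trees.} Since $\theta_\pm$ are supported in $\cY^\circ$, a tree contributes only if the legs $1$ and $2$ lie on $P$-vertices. Its contribution is then the matrix coefficient \eqref{eq:link} of a correspondence from $(P,s)$ to itself. Suppose that the two legs lie on different vertices, and cut an edge between them. By \eqref{eq:compose}, the operator factors through $H(D,s)=0$. Hence only trees in which both legs lie on one $P$-vertex $v_0$ contribute.

Such a tree consists of $v_0$ and an unordered collection of branches. A branch $\Gamma$ is a tree with a root half-edge attached to an $(R\times\cc)$-vertex. Define
\[
b_a(\tau)=\sum_\Gamma\frac{Q^{d(\Gamma)}\,a\prod_ea_e}{n(\Gamma)!\,|\Aut\Gamma|}\,
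\ev_{\mathrm{root}*}\Bigl(\prod_{j=1}^{n(\Gamma)}\ev_j^*\tau\cap\Delta^!\prod_v[M_v]^{\vir}\Bigr).
\]
The sum is over branches whose root has contact order $a$. Here $d(\Gamma)$ is the class in $Y$, $n(\Gamma)$ is the number of numbered legs, and $e$ runs over the internal edges.

At an $(R\times\cc)$-vertex of class $\beta_v$, the contact orders add up to $D_0\cdot\beta_v\le\kappa\,\omega\cdot\beta_v$. Every edge meets such a vertex, so $a+\sum_ea_e\le\kappa\,\omega\cdot d(\Gamma)$. Thus each coefficient of $b_a$ is a finite sum, and the stated bound holds. By the projection formula, attaching a branch to $v_0$ amounts to inserting its term of $b_a(\tau)$ at a contact marking. Summing over unordered collections of $m$ branches produces the factor $1/m!$ in $K_P$. The total is $K_P(\iota^*\tau,b(\tau))$.
\end{proof}

\subsection{Flatness of the local model}

\begin{prop}\label{prop:flat}
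The partial derivatives of $K_P$ with respect to the coordinates of $\sigma$ and $b$ commute with each other, in the graded sense.
\end{prop}
\begin{proof}
Fix $d$, $n$ and $\mathbf a$. Fix also two markings $i,j$ different from $1,2$, each of them ordinary or contact. Consider twisted stable maps to the root stack $P_\nu$ with these data and with class $\beta$ satisfying $D\cdot\beta=\sum a_k$.

The points $(1,i\,|\,j,2)$ and $(1,j\,|\,i,2)$ of $\Mbar_{0,4}$ cut out the same class from the virtual class. By the splitting axiom \cite[\S5.3, \S6.2]{AGV}, each of the two is a sum of convolutions of virtual classes. The sum runs over distributions of the other markings, decompositions $\beta=\beta'+\beta''$, and sectors of the node. Let these convolutions, with their insertions, act on $H(P_\nu,s)=H(P,s)$.

A twisted sector is a gerbe over $D$, so $s$ has no critical point on it. By \eqref{eq:compose}, the terms with a twisted node act by zero.

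Suppose that the node is untwisted. Put $\epsilon'=D\cdot\beta'-\sum' a_k$, where the sum is over the contact markings of the first half, and define $\epsilon''$ likewise. The degree of the $\nu$-th root of $\cO(D)$ differs from the sum of its ages by an integer. Hence $\nu$ divides $\epsilon'$ and $\epsilon''$. Moreover,
\[
\epsilon'+\epsilon''=0,\qquad \epsilon',\epsilon''\ge-\kappa\,\omega\cdot d-\textstyle\sum a_k ,
\]
since $\kappa\omega+D$ is ample. So $\epsilon'=\epsilon''=0$ for large $\nu$.

The discrete data of the two halves now range over a finite set independent of $\nu$, and they satisfy the hypothesis of Recall \ref{rec:acw}. For $\nu$ large and divisible, Lemma \ref{lem:link} shows that each half acts as the corresponding relative virtual class. We obtain the equality of one coefficient in the two products of the derivatives of $K_P$ specified by the insertions at $i$ and $j$. Every coefficient arises in this way.
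\end{proof}

\subsection{The local model without contact points}\label{subsec:zero}

\begin{prop}\label{prop:zero}
If $\ori$ is trivial, then $K_P(\sigma,0)=K_{Z,N}(\sigma)$.
\end{prop}
\begin{proof}
Fix $d\in H_2(Z,\zz)$ and $n\ge0$, not both zero, and write $M_Z=\Mbar_{0,n+2}(Z,d)$. Take $\nu$ large and divisible. Let $M_\nu$ be the stack of twisted stable maps to $P_\nu$ with $n+2$ untwisted markings, degree $0$ on $D$, and image class $d$ in $Z$. Let $\pi\colon M_\nu\to M_Z$ be the projection. By Recall \ref{rec:acw} and Lemma \ref{lem:link}, it suffices to prove
\begin{equation}\label{eq:push}
\pi_*\bigl(\ell\cap[M_\nu]^{\vir}\bigr)=(-1)^{w\cdot d}\,[M_Z]^{\vir}.
\end{equation}

\emph{Step 1: a universal construction.} Let $\frM$ be the stack of prestable genus-zero curves with $n+2$ markings. Let $\frM'$ be the stack of maps $C'\to C$, where $C\in\frM$, $C'$ is a genus-zero twisted curve with untwisted markings, and the map of coarse curves is a contraction of components respecting the markings.

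A contraction deforms uniquely with its source, so $\frM'$ is \'etale over the stack of twisted curves $C'$. The map $\frM'\to\frM$ which remembers $C$ is flat of relative dimension zero. Indeed, after locally adding markings to make $C$ stable, it is passage to the coarse curve followed by stabilization. Both maps are flat \cite{Ol}, \cite[Proposition 3]{Be1}.

Now let $C\to B$ be any family of curves in $\frM$, and let $N$ be any $SO(c)$-bundle on $C$. Form the root stack $P_\nu(N)\to C$ of the associated local model. Let $S(B)$ be the stack of twisted stable maps $C'\to P_\nu(N)$ over $B$ which have degree $0$ on $D$ and for which $C'\to C$ lies in $\frM'$. It is closed in a stack of twisted stable maps of bounded degree, so it is proper over $B\times\cc_s$ \cite{AV}. Its formation commutes with base change.

Relative to $B\times_\frM\frM'$, the stack $S(B)$ has the perfect obstruction theory dual to $R\Gamma(C',T)$, where $T$ is the pull-back of $T_{P_\nu(N)/C}$. By adjunction, $c_1(T)=(c-2+\frac1\nu)D$. This has degree zero, so $\chi(C',T)=c$. Flat pull-back followed by virtual pull-back gives
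\[
\pi^!\colon A_*(B)_{\mathbb Q}\to A_{*+c}(S(B))_{\mathbb Q}.
\]
It commutes with projective push-forward and with Gysin maps in $B$ \cite[Theorems 4.1, 4.3]{Ma1}.

Take $B=M_Z$, with the pull-back of $N$ to the universal curve. Then $S(B)=M_\nu$, and $B\times_\frM\frM'$ is the stack of all maps $C'\to Z$ of class $d$. We have $R\Gamma(C',T_Z)=R\Gamma(C,T_Z)$, so the virtual class of this last stack is the flat pull-back of $[M_Z]^{\vir}$. The sequence $0\to T_{P_\nu/Z}\to T_{P_\nu}\to T_Z\to0$ gives a compatible triple of obstruction theories. By \cite[Theorem 4.8]{Ma1},
\begin{equation}\label{eq:pull}
[M_\nu]^{\vir}=\pi^![M_Z]^{\vir}.
\end{equation}

\emph{Step 2: reduction to a number.} Let $B$ be a smooth connected variety. The class $\ell$ on $S(B)$ has degree $2c$. We have $s=0$ on its support, which is therefore proper over $B$. By dimension,
\[
\pi_*(\ell\cap\pi^![B])=\mu\,[B]
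\]
for some number $\mu$. Restricting to a point of $B$ shows that $\mu$ equals the number $\mu(C,N)$ attached in the same way to any one fibre.

The stack of pairs $(C,N)$ is smooth over $\frM$. So $\mu(C,N)$ is locally constant on it, and the pairs with $C\cong\pp^1$ are dense. Since $c\ge3$, the stack of $SO(c)$-bundles on $\pp^1$ has two components, distinguished by $w_2$. They contain
\[
N_0=\cO^c,\qquad N_1=\cO(1)\oplus\cO(-1)\oplus\cO^{c-2}.
\]
We show in Step 3 that $\mu(\pp^1,N_k)=(-1)^k$. Hence $\mu(C,N)=(-1)^{w_2(N_+)\cdot[C]}$ for all pairs. The class $[M_Z]^{\vir}$ is a rational combination of push-forwards of classes $[B]$, with $B$ smooth, connected and projective over $M_Z$. So \eqref{eq:push} follows from \eqref{eq:pull}.

\emph{Step 3: the two numbers.} Let $C=\pp^1$ and $N=N_0$ or $N_1$. Take a point of $S(\mathrm{pt})$ in the support of $\ell$, so that the markings $x_1,x_2$ map to the zero section of $N$. The component $C_0\subset C'$ dominating $C$ gives a line subbundle $L\subset N\oplus\cO$, and $D\cdot C_0=-\deg L\ge-1$. Any other non-constant component lies over a point of $C$ and has degree at least $1$ on $D$.

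If $D\cdot C_0=-1$, then $C_0$ maps into $D$ and there is exactly one other non-constant component. As $x_1$ and $x_2$ lie over distinct points of $C$, one of them maps into $D$, a contradiction. So $D\cdot C_0=0$ and all other components are constant. Then $C_0$ is not contained in $D$, hence is disjoint from it, and $C'=C$ by stability.

Thus $\ell$ is supported in the open substack $H^0(\pp^1,N)\cong\cc^c$ of $S(\mathrm{pt})$. This substack is unobstructed, since $H^1(\pp^1,N)=0$. The integral of $\ell$ over it is multiplicative under orthogonal sums. A trivial summand has only constant sections and contributes $\int\theta_-\cup\theta_+=1$.

For $\cO(1)\oplus\cO(-1)$, choose a Hermitian metric on $\cO(1)$. In a unitary frame, $q=y_1y_2$ and $N_\pm=\{y_2=\pm\overline{y_1}\}$. Let $\delta\in H^2(\cc,\cc\setminus0)$ be the standard generator. We may take
\[
\theta_+=(y_2-\overline{y_1})^*\delta,\qquad\theta_-=-(y_2+\overline{y_1})^*\delta .
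\]
These classes do not depend on the frame. The minus sign is forced by the normalization, because $(y_1,y_2)\mapsto(y_2+\overline{y_1},y_2-\overline{y_1})$ reverses orientation. Sections have $y_2=0$, and their values $y'=y_1(x_1)$, $y''=y_1(x_2)$ are complex coordinates on the space of sections. The contribution is
\[
-\int_{\cc^2}(\overline{y''})^*\delta\cup(-\overline{y'})^*\delta=-1 .\qedhere
\]
\end{proof}

\subsection{End of the proof}
Suppose first that $\ori$ is trivial. We work with finitely many of the variables $b_a$ at a time. Put
\[
\tilde\sigma(\sigma,b)=K_P(\sigma,b)\,1 .
\]
By Proposition \ref{prop:zero} and \eqref{eq:string}, $\tilde\sigma(\sigma,0)=\sigma$. So $(\tilde\sigma,b)$ is a new system of formal coordinates over $\cc[\![Q]\!]$. Write $\tilde\sigma=\sum\tilde\sigma^i\phi_i$ in a homogeneous basis $\{\phi_i\}$ of $H^*(Z)$.

In the new coordinates, let $A_i=\partial K_P/\partial\tilde\sigma^i$, and let $A'$ be the derivative of $K_P$ with respect to a coordinate of $b$. Differentiating $K_P\,1=\tilde\sigma$ gives $A_i1=\phi_i$ and $A'1=0$. These operators are linear combinations of the old partial derivatives, so they commute by Proposition \ref{prop:flat}. Hence
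\[
A'\phi_i=A'A_i1=A_iA'1=0 .
\]
Thus $K_P$ is independent of $b$ in the new coordinates. Setting $b=0$ gives
\begin{equation}\label{eq:rigid}
K_P(\sigma,b)=K_{Z,N}(\tilde\sigma(\sigma,b)).
\end{equation}

In general, let $\widetilde Z\to Z$ be the orientation cover. It is the \'etale double cover defined by the trivialization of $(\det N)^{\otimes2}$. Propositions \ref{prop:flat} and \ref{prop:zero} use only the quadratic bundle and the finite map to $Y$. So \eqref{eq:rigid} holds for the local model $\widetilde P$ over $\widetilde Z$.

Take $\sigma$ and $b$ pulled back from $Z$ and $D$. Then $K_{\widetilde P}$ commutes with the deck involution $\varsigma$. Since $\varsigma$ reverses $\theta_+$, it acts on $H(\widetilde P,s)=H^*(\widetilde Z)$ as $-\varsigma^*$. So $K_{\widetilde P}$ commutes with $\varsigma^*$, and $\tilde\sigma=K_{\widetilde P}\,1$ lies in $H^*(Z)$. A genus-zero curve lifts uniquely once one of its points is lifted. Hence the moduli spaces upstairs are \'etale double covers of those downstairs, with pulled-back virtual classes. The operators for $\widetilde P$ and $\widetilde Z$ therefore restrict to $K_P$ and $K_{Z,N}$ on the anti-invariant part $H^*(Z,\ori)\subset H^*(\widetilde Z)$. This proves \eqref{eq:rigid} in general.

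Now put $f(\tau)=\tilde\sigma(\iota^*\tau,b(\tau))$. The bound in Proposition \ref{prop:deg} shows that this substitution is defined and that $f|_{Q=0}=\iota^*\tau$. All the insertions are even, so $f$ is even. Proposition \ref{prop:deg} and \eqref{eq:rigid} give part (1).

Differentiating (1) gives the first equation of part (2). The second follows from (1) and from \eqref{eq:euler} for $Y$ and for $Z$. Indeed, $\Theta$ has degree $c$, and $\iota^*c_1(Y)=c_1(Z)$ in complex cohomology because $N\cong N^\vee$. \qed

\section{Exact sequences and quantum Serre duality}\label{sec:serre}

In this section we relate $\QDM(Y,W)$ to $\QDM(Y)$ and then return to the setting of \cite{IMM}. By a morphism of quantum $D$-modules we mean a map which commutes with $\nabla_i$, and with $\nabla_{z\partial_z}$ up to half its cohomological degree.

\subsection{The exact sequence of a function}
Put $Y_-=\{\re W<0\}$ and $F=W^{-1}(-1)$. Assume that $-1$ is a regular value and that the restriction maps
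\begin{equation}\label{eq:tame}
H^*(Y,Y_-)\to H(Y,W),\qquad H^*(Y_-)\to H^*(F)
\end{equation}
are isomorphisms. By Ehresmann's theorem, this holds if $W$ is proper and $0$ is its only critical value.

\begin{cor}\label{cor:exact}
Under these assumptions and those of Theorem \ref{thm:main}, the exact sequence
\[
\cdots\to H^{k-c}(Z,\ori)\to H^k(Y)\to H^k(F)\to H^{k+1-c}(Z,\ori)\to\cdots
\]
of the pair $(Y,Y_-)$ intertwines $K_{Z,N}(f(\tau))$, $K_Y(\tau)$ and $K_F(\tau|_F)$. Its maps are morphisms of quantum $D$-modules.
\end{cor}
\begin{proof}
We have $\ev_1^{-1}Y_-=\ev_2^{-1}Y_-$. Pull-back, cap product with an even class and proper push-forward commute with connecting maps. So $K_Y$ acts on the long exact sequence of the pair, and its action on $H^*(Y,Y_-)$ is given by Theorem \ref{thm:main}.

The stable maps to $F$ form the fibre over $-1$ of the stable maps to $Y$. Their virtual class is the Gysin restriction, because $F$ has trivial normal bundle and $H^1(C,\cO)=0$ in genus zero. Hence restriction to $F$ intertwines $K_Y$ and $K_F$. The last assertion follows by differentiation and from \eqref{eq:euler}.
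\end{proof}

\subsection{The total space of $E^\vee$}
Let $E$ be a convex bundle of rank $r$ on a smooth projective variety $X$. Let $g$ be a transverse section, with zero locus $\iota\colon Z\to X$. Put $Y=E^\vee$ and $W(x,\xi)=\langle\xi,g(x)\rangle$, and identify $H^*(Y)$ with $H^*(X)$. The critical scheme of $W$ is $Z$, and $F$ is an affine bundle over $X\setminus Z$.

We recall what we need from \cite{IMM}. We ignore torsion in $H_2(X,\zz)$ and restore the Novikov variables by the divisor equation. Pull-back by $h(\tau)=\tau+\pi\sqrt{-1}c_1(E)$ acts on the quantum connection as the substitution $Q^d\mapsto(-1)^{c_1(E)\cdot d}Q^d$. We denote this substitution by a superscript $h$. Let $\overline f\colon H^{\ev}(X)\to H^{\ev}(X)$ be the map of \cite[Lemma 3.2]{IMM}. Write the Euler-twisted fundamental solution as $L_{(\e,E)}=1-z^{-1}K_{(\e,E)}+O(z^{-2})$; then $K_{(\e,E)}(\tau)\,1=\tau$. The coefficient of $z^{-1}$ in the duality formula of \cite[Theorem 3.14 (3)]{IMM} is
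\begin{equation}\label{eq:imm}
\int_XK_{(\e,E)}(\tau)\gamma_1\cup\gamma_2=\int_X\gamma_1\cup K^h_Y(\overline f(\tau))\gamma_2,\qquad\gamma_1,\gamma_2\in H^{\ev}(X).
\end{equation}

\begin{thm}\label{thm:serre}
Let $K_Z$ be the ordinary two-point operator of $Z$, without signs.
\begin{enumerate}
\item We have $K_Y^h(\overline f(\tau))\circ\Theta=\Theta\circ K_Z(\iota^*\tau)$ on $H^*(Z)$. Thus $\Theta$ is an isomorphism
\[
(\iota^*)^*\QDM(Z)\cong(h\circ\overline f)^*\QDM(E^\vee,W).
\]
\item The Gysin sequence
\[
\cdots\to H^{k-2r}(Z)\xrightarrow{\iota_*}H^k(X)\to H^k(X\setminus Z)\to H^{k+1-2r}(Z)\to\cdots
\]
intertwines $K_Z(\iota^*\tau)$, $K^h_Y(\overline f(\tau))$ and $K^h_F(\overline f(\tau)|_F)$. It is an exact sequence of the corresponding pull-backs of $\QDM(Z)$, $\QDM(E^\vee)$ and $\QDM(F)$.
\item If $E$ is moreover ample, then $K_Z(\iota^*\tau)\alpha=\iota^*\overline f(\tau)\cup\alpha$ for $\alpha\in\Ker\iota_*$.
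\end{enumerate}
\end{thm}
\begin{proof}
We have $N=(E\oplus E^\vee)|_Z$ with its standard quadratic form. Take $N_\pm$ to be the graphs of $\pm$ the antilinear isomorphism $E\to E^\vee$ given by a Hermitian metric. The projection $N_-\cong E|_Z$ trivializes $\ori$ and shows that $w=\iota^*c_1(E)$ mod $2$. Hence $K^h_{Z,N}=K_Z$.

(1) A genus-zero stable map to $Y$ which meets the zero section $X$ lies in it \cite[proof of Lemma 3.8]{IMM}. So $K_Y$ acts on $H^*_X(Y)\cong H^{*-2r}(X)$, compatibly with the natural map $H^*_X(Y)\to H(Y,W)$. Restriction to $\Lambda_-$ shows that this map is $(-1)^r\Theta\circ\iota^*$.

By symmetry in the first two markings, the action on $H^*_X(Y)$ is adjoint to the action on $H^*(Y)$. So by \eqref{eq:imm}, the operator $K^h_Y(\overline f(\tau))$ on $H^*_X(Y)$ sends $1$ to $\tau$. It follows that
\[
K^h_Y(\overline f(\tau))\,\Theta(1)=\Theta(\iota^*\tau).
\]
By Theorem \ref{thm:main} and \eqref{eq:string}, the left-hand side is $\Theta(f^h(\overline f(\tau)))$. Thus $f^h\circ\overline f=\iota^*$, and (1) follows from Theorem \ref{thm:main}.

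(2) The three spaces $F\subset Y_-\subset Y\setminus E^\vee|_Z$ are bundles over $X\setminus Z$ with convex fibres. So the inclusions are homotopy equivalences, and the exact sequence of $(Y,Y_-)$ is the Gysin sequence. The submanifold $\Lambda_-$ meets $E^\vee|_Z$ transversally along $Z$. Hence the resulting map $H^{*-2r}(Z)\cong H^*(Y,Y_-)\to H(Y,W)$ is $\Theta$. The maps \eqref{eq:tame} are therefore isomorphisms, and Corollary \ref{cor:exact} applies.

(3) A non-constant map $\pp^1\to F$ would give a non-constant map to $X$ and a nowhere vanishing section of the pull-back of $E^\vee$. This is impossible for ample $E$. So $K_F(\tau|_F)$ is the cup product by $\tau|_F$. The claim follows from (2), since $\Ker\iota_*$ is the image of the $H^{\ev}(X)$-linear connecting map.
\end{proof}

\begin{rem}
Restricting $\iota_*$ in (2) to ambient classes gives the map of \cite[Corollary 3.17]{IMM}. Part (2) also shows that $\iota_*$ is a morphism with no condition on the ambient part, as asked at the end of \cite[\S3]{IMM}. That fact alone can also be obtained by dualizing $\iota^*$. Duality does not describe the action on $\Ker\iota_*$, which is included in Theorem \ref{thm:serre}.
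\end{rem}

\section{Two examples}\label{sec:examples}

In this section we compute both sides of our formulae directly in two cases.

\subsection{A degenerating conic}
Let $Y$ be the blow-up of $\pp^1\times\cc$ at a point over $0$, and let $W$ be the projection to $\cc$. Then $Y_0=C_1\cup C_2$ is a union of two $(-1)$-curves, and $Z$ is the node. For degree reasons, only the classes $C_1$ and $C_2$ contribute to $f(0)$. Each contributes the integral at the end of \S\ref{subsec:zero}, so
\[
f(0)=-Q^{C_1}-Q^{C_2}.
\]
The image of $H^0(Z)$ in $H^2(Y)$ is spanned by $[C_1]=-[C_2]$. A direct computation gives
\[
K_Y(0)[C_1]=Q^{C_1}(C_1\cdot C_1)[C_1]+Q^{C_2}(C_1\cdot C_2)[C_2]=f(0)[C_1],
\]
in agreement with Corollary \ref{cor:exact}. In particular, $f$ differs from the restriction map even though $Z$ contains no curves.

\subsection{A cubic surface in $\pp^3$}
Let $X=\pp^3$ and $E=\cO(3)$. For degree reasons, $\overline f(0)=\lambda Q\cdot1$ for a number $\lambda$. By \cite[Lemma 3.2]{IMM}, $\lambda$ is an integral over the space $\Bl_{\mathrm{pt}}\pp^3$ of lines through a fixed point with a second marking. The integrand is the Euler class of the bundle of cubic forms on the line which vanish at the second marking.

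Let $H$ and $H'$ be the hyperplane classes of $\pp^3$ and of the plane of lines through the fixed point. Filtering by the order of vanishing gives the Chern roots $3H+k(H'-2H)$ for $k=1,2,3$. The exceptional divisor has class $H-H'$, and $H$ vanishes on it. So
\[
\lambda=\int(H+H')(2H'-H)(3H'-3H)=-6 .
\]
Theorem \ref{thm:serre} (3) therefore says that $\sum_L(\alpha\cdot L)L=-6\alpha$ for primitive $\alpha\in H^2(Z)$, the sum being over the $27$ lines. Indeed, the primitive classes are spanned by the roots of $E_6$. For a root $\alpha$, six lines $L_i$ have $\alpha\cdot L_i=1$, the six lines $L_i+\alpha$ have intersection number $-1$ with $\alpha$, and the other fifteen are orthogonal to $\alpha$.

\end{document}
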